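# Exact distribution and time scales of virtual walks in a mean field kinetic exchange model of opinion dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the virtual walks attached to the three-state mean field kinetic exchange model, in the limit of many agents $N$ and long times $t\ll N$. A local limit theorem and the full large deviation function are proved for the displacement distribution $S(X,t)$. In the ordered phase the distribution becomes double peaked at a time proportional to $\ln N/(p_c-p)$, and its central value then decays at an explicit rate. The exponents of these two time scales are both equal to one, and that of the bias is $1/2$. This holds for the two schemes studied earlier and for an infinite family of step rules. For both schemes the bias and the width are found in closed form. The width is continuous at $p_c$, contrary to the earlier numerical conclusion. Between the peaks the distribution is not Gaussian, because the population can delay its choice of an ordered state. The scaling form in the critical window is also derived.

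## I. Introduction

The history of a spin or an opinion can be recorded as the path of a walker in a virtual space. The distribution of the displacement is related to persistence, and it changes shape at a phase transition. This has been studied for Ising and voter models [1–3] and for opinion dynamics on a lattice [4].

Saha and Sen [5] simulated two such walks for the mean field kinetic exchange model of Biswas, Chatterjee and Sen [6]. Below the critical noise $p_c=1/4$ they found a crossover from one peak to two. The crossover time and the subsequent decay time of the central value were fitted to power laws, with exponents $\mu\approx0.8$ and $\nu\approx1.1$. The peaks were fitted by Gaussians whose width appeared to jump at $p_c$. The question of universality with respect to the step rule was left open.

A later numerical study [7] proposed a skewed Gaussian form for the peaks. It also added a second coordinate to the walk and reported an exponent $0.37$ for the correlation between the two coordinates. Analytical results for inequality indices of virtual walkers were recently obtained from scaling forms of the distribution [8]. That work uses the fact that a walker whose step equals its opinion moves with a speed equal to the order parameter. To our knowledge, the distribution and its time scales have not been derived.

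In this paper we derive them, using several established ideas:

- For diffusions, escape from an unstable point takes a logarithmic time [9], and longer delays have an exponential tail [10]. We prove the versions needed for our jump process.
- We use Nagaev's eigenvalue method [11]; see [12] for slowly varying chains.
- One agent is decoupled from the rest by a change of measure, as in studies of propagation of chaos [13].
- Competition between two regimes is known to produce linear branches in rate functions [14].
- Cubic diffusions are the usual critical limits of mean field dynamics [15].

Section II defines the model and the walks. Section III contains the results and their proofs, and Section IV discusses them. All decimal values attributed to this work are evaluations of closed formulas.

## II. Description of the model and the walks

Each of $N$ agents holds an opinion $o_i\in\{1,0,-1\}$, and initially each value is held by $N/3$ agents. On updating, agent $i$ picks another agent $j$ at random and replaces $o_i$ by $o_i\pm o_j$, truncated to $[-1,1]$. The minus sign has probability $p\in(0,1)$. We use the continuous time form of random sequential updating: each agent updates at rate one, so that a unit of time is one Monte Carlo step.

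The walker of agent $i$ moves at integer times:
$$X_i(t)=\sum_{j=1}^t\xi\big(o_i(j-1),o_i(j)\big).$$
We allow any integer-valued rule with $\xi(-o,-o')=-\xi(o,o')$ and $\xi(1,1)=1$, and call such rules *admissible*. The two schemes of [5] are:

- Scheme I: $\xi=o'$.
- Scheme II: $\xi=o'$ if $o'=o$, and $\xi=o'-o$ otherwise. This includes steps $\pm2$ when the opinion changes sign within one unit of time.

$S(X,t)$ is the probability that a randomly chosen walker is at $X$ at time $t$.

Let $f_\pm$ be the fractions of opinions $\pm1$, and put $m=f_+-f_-$, $s=f_++f_-$ and $x=(m,s)$. An agent facing a population in state $x$ moves up at rate $u=(1-p)f_++pf_-$ and down at rate $d=pf_++(1-p)f_-$. With the opinions ordered as $(1,0,-1)$, its one-step transition matrix in a frozen population is
$$P(x)=e^{W(x)},\qquad W=\begin{pmatrix}-d&d&0\\u&-u-d&d\\0&u&-u\end{pmatrix}.$$
The mean field equations are
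$$\dot m=m\,[1-2p-(1-p)s],\qquad \dot s=s-\tfrac32s^2+\tfrac12(1-2p)m^2. \tag{1}$$
The disordered fixed point $x_0=(0,2/3)$ has eigenvalues $-1$ and
$$\lambda=\tfrac43(p_c-p).$$
For $p<p_c$ there are also the ordered fixed points [6]
$$x_\pm=(\pm m_*,s_*),\qquad m_*=\frac{\sqrt{1-4p}}{1-p},\qquad s_*=\frac{1-2p}{1-p}.$$

Let $\Lambda_0(k)$ and $\Lambda_\pm(k)$ be the logarithms of the largest eigenvalues of the $3\times3$ matrices $\big(P(x)_{oo'}e^{k\xi(o,o')}\big)$ at $x=x_0$ and $x=x_\pm$. By symmetry, $\Lambda_0$ is even and $\Lambda_-(k)=\Lambda_+(-k)$. Define
$$\alpha=\Lambda_+'(0),\qquad \sigma^2=\Lambda_+''(0),\qquad \sigma_0^2=\Lambda_0''(0).$$
Finally, set
$$T=\frac{\ln N}{2\lambda}\ \ (p<p_c),\qquad T=\infty\ \ (p>p_c),\qquad t_0=\min(t,T),\qquad t_1=t-t_0 .$$
Terms multiplied by $t_1$ are absent for $p>p_c$. We write $G_V$ for the centred Gaussian density of variance $V$.

## III. Results

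### A. The distribution and the crossover

**Theorem 1.** Fix $p\ne p_c$ and an admissible rule, and let $N,t\to\infty$.

(a) If $t(\ln N)^2/N\to0$, then uniformly in $X$,
$$S(X,t)=\tfrac12G_V(X-\alpha t_1)+\tfrac12G_V(X+\alpha t_1)+o(t^{-1/2}),\qquad V=\sigma_0^2t_0+\sigma^2t_1. \tag{2}$$

(b) If $t/N\to0$, then uniformly for $X/t$ in compact subsets of $(-1,1)$,
$$\ln S(X,t)=-\min\{J(X),J(-X)\}+o(t),$$
where
$$J(X)=\sup_k\Big\{kX-t_0\Lambda_0(k)-t_1\max\big[\Lambda_+(k),\,\Lambda_0(k)-\lambda\big]\Big\}. \tag{3}$$

The second entry of the maximum describes a population that remains disordered beyond time $T$, at a cost $\lambda$ per unit time.

The crossover was measured in [5] by the ratio $r(t)=S(0,t)/\max_XS(X,t)$. Let $p<p_c$ and $\alpha\neq0$. For fixed $y\ge0$, Eq. (2) gives
$$r\big(\lfloor T+y\sqrt T\rfloor\big)\to R\big(|\alpha|y/\sigma_0\big),\qquad R(b)=\Big[\max_w e^{-w^2/2}\cosh(bw)\Big]^{-1}.$$
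We have $\ln\cosh y\le y^2/2$, with equality to second order. Hence $R(b)=1$ exactly when $b\le1$, and the limiting ratio leaves unity at
$$\tau_0=\frac{\ln N}{2\lambda}+\frac{\sigma_0}{|\alpha|}\sqrt{\frac{\ln N}{2\lambda}}+o\big(\sqrt{\ln N}\big). \tag{4}$$

For $\ln N\ll t\ll N$ we use Eq. (3) and the trivial bounds $\text{const}/t\le\max_XS\le1$. They give $r(t)=\exp[-t/\tau_1+o(t)]$, with
$$\frac1{\tau_1}=-\min_k\,\max\big[\Lambda_+(k),\,\Lambda_0(k)-\lambda\big]. \tag{5}$$

### B. Bias, width and exponents

For $p\le p_c$ and $\eta=\pm1$, put
$$U=\frac{1+\sqrt{1-4p}}2,\qquad D=1-U,\qquad g_\eta=\frac{1-2p}{1+\eta\sqrt p},\qquad K=\frac p2\sum_\eta\frac{e^{-g_\eta}}{1-\eta\sqrt p},$$
$$A_+=\frac{U^4}{(1-p)^2}+\frac{UK}{1-p},\qquad A_-=\frac{D^4}{(1-p)^2}+\frac{DK}{1-p}.$$

**Theorem 2.** (a) For Scheme I,
$$\alpha=m_*,\qquad \sigma^2=\frac p{2(1-p)}\sum_\eta\frac{1+2\eta\sqrt p}{1-\eta\sqrt p}\coth\frac{g_\eta}2. \tag{6}$$
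For Scheme II,
$$\alpha=m_*(s_*+K),\qquad \sigma^2=A_++A_--\alpha^2+\frac{1-p}{p^2}\sum_\eta\frac{(A_+D^{3/2}+\eta A_-U^{3/2})^2}{(1-\eta\sqrt p)(1-e^{-g_\eta})}. \tag{7}$$
In both cases $\sigma_0$ is the value of $\sigma$ at $p=p_c$.

(b) For every admissible rule, as $p\uparrow p_c$,
$$\alpha/m_*\to\chi\ne0,\qquad \sigma=\sigma_0+O(p_c-p).$$
With $\rho=3\sigma_0^2/(16\chi^2)$,
$$\lim_{N\to\infty}\frac{\tau_0}{\ln N}=\frac3{8(p_c-p)},\qquad (p_c-p)\,\tau_1\to\begin{cases}3/(4-2\rho),&\rho\le1,\\ 3\rho/2,&\rho\ge1.\end{cases}$$
Thus $\mu=\nu=1$, and the exponent of the bias is $\beta=1/2$.

(c) If $\rho<1$ and $p$ is close enough below $p_c$, there is $k_*\simeq-\lambda/\alpha$ such that, for $\ln N\ll t\ll N$ and small $|X|/t$,
$$\ln S(X,t)=-t/\tau_1+|k_*X|+o(t).$$

*Proof.* (a) At $x_+$ the rates are $u=s_*U$ and $d=s_*D$, with $UD=p$. The frozen chain is reversible, with stationary law $\pi=(U^2,p,D^2)/(1-p)$. Substitution shows that $W\phi_\eta=-g_\eta\phi_\eta$, where
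$$\phi_\eta=\big(D^{3/2},\ \sqrt p\,(\eta\sqrt D-\sqrt U),\ -\eta U^{3/2}\big).$$
In the scalar product of $L^2(\pi)$,
$$\langle\phi_\eta,\phi_\eta\rangle=\frac{2p^2(1-\eta\sqrt p)}{1-p},\qquad \langle o,\phi_\eta\rangle=\frac{p^{3/2}(\sqrt U+\eta\sqrt D)}{1-p}.$$

The numbers $\alpha$ and $\sigma^2$ are the stationary mean and asymptotic variance per step. For two functions $\psi,\psi'$ of the opinion, summing the covariances over all lags gives
$$\Sigma(\psi,\psi')=\sum_\eta\frac{\langle\psi,\phi_\eta\rangle\langle\psi',\phi_\eta\rangle}{\langle\phi_\eta,\phi_\eta\rangle}\coth\frac{g_\eta}2. \tag{8}$$
Taking $\psi=\psi'=o$ gives Eq. (6).

In Scheme II,
$$X(t)=o(t)-o(0)+\sum_{j=1}^t o(j)\,\mathbf 1\{o(j)=o(j-1)\}.$$
The spectral expansion of $P$ gives $\pi_\pm P_{\pm\pm}=A_\pm$. The summands therefore have mean $A_+-A_-=m_*(s_*+K)$ and second moment $A_++A_-$. Their covariance at lag $l\ge1$ is $\langle\psi,P^{l-1}\psi\rangle-\alpha^2$, where $\psi(o)=oP_{oo}$. Since $\langle\psi,\phi_\eta\rangle=A_+D^{3/2}+\eta A_-U^{3/2}$, summing over $l$ gives Eq. (7). At $p_c$ the frozen rates are $u=d=1/3$, which are also the rates at $x_0$ for every $p$.

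(b) By reversibility, $\alpha$ depends only on $\xi(o,o')+\xi(o',o)$. By oddness it is then an affine function of the single integer $c_\xi=\xi(1,0)+\xi(0,1)$. This integer is $1$ in Scheme I and $0$ in Scheme II. Hence
$$\chi=\chi_{\rm II}+c_\xi(1-\chi_{\rm II}),\qquad \chi_{\rm II}=\tfrac23+\tfrac14e^{-1/3}+\tfrac1{12}e^{-1}=0.87646\ldots$$
The zero of this expression is at $c_\xi=-7.09\ldots$, which is not an integer.

The variance is a smooth symmetric function of $(u,d)$. Both $s_*-2/3$ and $(u-d)^2$ are $O(p_c-p)$, which proves the claim about $\sigma$. The claim about $\tau_0$ follows from Eq. (4).

Since $m_*^2\simeq16\lambda/3$, we have $\sigma^2\lambda/\alpha^2\to\rho$. Put $k=\lambda y/\alpha$. Taylor expansion gives
$$\Lambda_+/\lambda\to y+\rho y^2/2,\qquad (\Lambda_0-\lambda)/\lambda\to-1+\rho y^2/2,$$
locally uniformly in $y$, together with first derivatives. The functions are convex, so the minimum in Eq. (5), divided by $\lambda$, tends to $\min_y[\rho y^2/2+\max(y,-1)]$. This equals $\rho/2-1$ for $\rho\le1$ and $-1/(2\rho)$ for $\rho\ge1$.

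(c) For $\rho<1$ the limiting minimum is at the corner $y=-1$, where the slopes are $-\rho<0$ and $1-\rho>0$. For $p$ near $p_c$, the minimum in Eq. (5) is therefore also at a corner $k_*$ with slopes of opposite signs. For small $|X|/t$ this gives $J(X)=t/\tau_1+k_*X+o(t)$. ∎

The table compares these results with the fits of [5]. Both schemes have $\rho<1$.

| Quantity | I, exact | I, Ref. [5] | II, exact | II, Ref. [5] |
|---|---|---|---|---|
| $\mu$ | 1 | 0.80 | 1 | 0.76 |
| $\nu$ | 1 | 1.14 | 1 | 1.09 |
| $\beta$ | 1/2 | 0.456 | 1/2 | 0.474 |
| width for $p>p_c$ | 2.009 | 2.01 | 1.780 | 1.78 |
| width at $p=0.2$ | 1.454 | 1.46 | 1.367 | 1.37 |
| width as $p\uparrow p_c$ | 2.009 | 2.26 | 1.780 | 1.89 |
| $\rho$ | 0.757 | – | 0.773 | – |
| $\lim(p_c-p)\tau_1$ | 1.207 | – | 1.223 | – |

For Scheme I the critical width is simply $\sigma_0^2=\tfrac23\coth\tfrac16$. The exact widths agree with the fits at $p=0.2$ and above $p_c$, but not with their extrapolation to $p_c$.

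### C. The critical window

**Theorem 3.** Fix an admissible rule, a real $\kappa$ and $v>0$. Let $p=p_c-\kappa/\sqrt N$ and $t=\lfloor v\sqrt N\rfloor$. Then, uniformly in $X$,
$$N^{1/4}S(X,t)-\mathbb E\,G_{\sigma_0^2v}\Big(N^{-1/4}X-\chi\int_0^vY(v')\,dv'\Big)\to0,$$
where $B$ is a standard Brownian motion and
$$dY=\big(\tfrac43\kappa Y-\tfrac3{16}Y^3\big)dv+\tfrac23\,dB,\qquad Y(0)=0. \tag{9}$$

The variance of the limiting law per unit time exceeds $\sigma_0^2$ by $\chi^2v^{-1}\operatorname{Var}\int_0^vY$. The width therefore has an anomaly of order one in a window of size $N^{-1/2}$.

### D. Three lemmas

Below, $C$ and $c$ are positive constants independent of $N$ and $t$, and vectors carry the maximum norm.

**A walker in a prescribed environment.** Let $\mathcal K$ be the set of $3\times3$ stochastic matrices whose entries are at least some fixed $c_0>0$. For $P\in\mathcal K$, define $\Lambda(k;P)$, $\alpha(P)$ and $\sigma^2(P)$ as in Section II.

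**Lemma 1.** Let the opinion be a Markov chain with transition matrices $P_1,\dots,P_t\in\mathcal K$.

(a) $\operatorname{Prob}(X(t)=X)\le C/\sqrt t$.

(b) Suppose that $\bar P_j\in\mathcal K$ and
$$\Delta:=\sum_j\|P_j-\bar P_j\|+\sum_j\|\bar P_{j+1}-\bar P_j\|=o(\sqrt t).$$
Then, uniformly in $X$,
$$\operatorname{Prob}(X(t)=X)=G_{\bar V}(X-\bar X)+o(t^{-1/2}),\qquad \bar X=\sum_j\alpha(\bar P_j),\quad \bar V=\sum_j\sigma^2(\bar P_j).$$

*Proof.* Let $M_j$ have entries $(P_j)_{oo'}e^{i\omega\xi(o,o')}$, and define $\bar M_j$ likewise. These matrices have norm at most one, and $\mathbb Ee^{i\omega X(t)}$ is a component of $M_1\cdots M_t\mathbf 1$.

The paths $o,1,1,0,o'$ and $o,1,0,0,o'$ each have probability at least $c_0^4$, and their displacements differ by one. A product of four consecutive $M_j$ therefore has norm at most $1-c\omega^2$ for $|\omega|\le\pi$. Hence
$$|\mathbb Ee^{i\omega X(t)}|\le Ce^{-c\omega^2t},$$
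and Fourier inversion gives (a). Applied to a constant sequence, the same norm bound shows that $\sigma^2(P)\ge c$.

For small $\omega$, let $h_j$ be the leading eigenvector of $\bar M_j$, with first component equal to one. It is smooth in $(\bar P_j,\omega)$ and equals $\mathbf 1$ at $\omega=0$. Using also $(P_j-\bar P_j)\mathbf 1=0$, we get
$$h_j=\mathbf 1+O(\omega),\qquad h_{j+1}-h_j=O(\omega\|\bar P_{j+1}-\bar P_j\|),\qquad (M_j-\bar M_j)h_j=O(\omega\|P_j-\bar P_j\|).$$
Telescoping the product gives
$$\mathbb Ee^{i\omega X(t)}=\exp\sum_j\Lambda(i\omega;\bar P_j)+O\big(|\omega|(1+\Delta)\big). \tag{10}$$
For $\omega=O(t^{-1/2})$ this equals $e^{i\omega\bar X-\omega^2\bar V/2}+o(1)$. Fourier inversion and dominated convergence give (b). ∎

Let $\mathbb P_j^\pm$ be the law of the chain that uses $P(x_0)$ for $j$ steps and $P(x_\pm)$ afterwards. If $j/t\to w$ and $X/t\to y\in(-1,1)$, then
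$$\frac1t\ln\mathbb P_j^\pm(X(t)=X)\to-I^\pm(w,y),\qquad I^\pm(w,y)=\sup_k\big[ky-w\Lambda_0(k)-(1-w)\Lambda_\pm(k)\big]. \tag{11}$$

To see this, note that $\Lambda(k;P)\ge|k|-C$, because a Perron eigenvalue exceeds the diagonal entries. So $I^\pm$ is continuous, and a bounded $k$ solves $j\Lambda_0'(k)+(t-j)\Lambda_\pm'(k)=X$. Replace each matrix by the stochastic matrix $P_{oo'}e^{k\xi-\Lambda(k)}h_{o'}/h_o$, where $h$ is the Perron vector of the tilted matrix. Up to bounded factors, this multiplies the probability of each path ending at $X$ by $\exp[kX-j\Lambda_0(k)-(t-j)\Lambda_\pm(k)]$. The new chain has $\bar X=X$, so by Lemma 1(b) it ends at $X$ with probability of order $t^{-1/2}$. This proves Eq. (11).

**Decoupling one agent.** Tag a random agent, and call the other $n=N-1$ agents the bath. From now on $x(v)$ is the state of the bath at time $v$, and $\mathbb P$ is the true law.

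Under $\mathbb P$ the tagged agent has exactly the rates $u(x)$ and $d(x)$. A bath agent has these rates up to an error $1/n$. Let $\mathbb Q$ be the law in which all agents have exactly these rates. Under $\mathbb Q$ the bath is an autonomous chain with drift (1), jumps of size $1/n$ and total jump rate at most $n$. Given the bath, the tagged opinion at integer times is a Markov chain with matrices $P_j$ satisfying
$$\|P_j-P(\bar x)\|\le C\sup_{j-1\le v\le j}|x(v)-\bar x|\quad\text{for every }\bar x. \tag{12}$$

Let $\Phi_v$ be the flow of Eq. (1). Let $E(\varepsilon)$ be the event that
$$|x(j+v)-\Phi_v(x(j))|\le\varepsilon\qquad\text{for all }0\le v\le1\text{ and all integers }0\le j<n.$$
The exponential martingale inequality and Gronwall's lemma, applied on each unit interval as in [16], give
$$\mathbb Q(E(\varepsilon)^c)\le Cn\,e^{-cn\varepsilon^2},\qquad 0<\varepsilon\le1. \tag{13}$$
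We use this for small fixed $\varepsilon$ and for $\varepsilon_n=n^{-1/2}\ln n$.

The flow satisfies $\dot s\ge s-2s^2$, so it pushes $s$ upwards near $s=1/3$. For small $\varepsilon$, it follows that on $E(\varepsilon)$ we have $s\ge1/4$ up to time $n$. Then $u,d\ge\min(p,1-p)/4$, and all the $P_j$ lie in a fixed $\mathcal K$.

**Lemma 2.** For $t\le n$, $2\le q\le cn$ and any event $A$ depending on the tagged path up to time $t$,
$$\mathbb P(A)\le\mathbb Q(A)^{1-1/q}e^{Cqt/n}+Ce^{-cn}.$$
The same holds with $\mathbb P$ and $\mathbb Q$ exchanged.

*Proof.* Stop the process at the first time $\zeta$ at which $s<1/4$. Before $\zeta$, each bath move has rate $w_i$ under $\mathbb Q$ and $w_i(1+e_i)$ under $\mathbb P$. Here $|e_i|\le C/n$ and $\sum_iw_i\le n$.

Let $Z$ be the likelihood ratio at time $\min(t,\zeta)$. Then $Z^q$ is the mean-one likelihood ratio for the rates $w_i(1+e_i)^q$, multiplied by
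$$\exp\int\sum_iw_i\big[(1+e_i)^q-1-qe_i\big]dv\le e^{Cq^2t/n}.$$
Hölder's inequality gives the claim for events of the stopped process, without the last term. The same argument applies with the two laws exchanged. By Eq. (13), $\mathbb Q(\zeta\le t)\le Ce^{-cn}$, and the case $q=2$ transfers this bound to $\mathbb P$. ∎

The constants in Eq. (13) and Lemma 2 are uniform for $p$ near $p_c$.

**Escape from the disordered state.** Let $p<p_c$ and $|x(0)-x_0|\le n^{-1/2}$. Fix a small $\delta>0$. Let $t_e$ be the first integer $j$ with $|m(j)|\ge\delta$. Let $x_e$ be $x_+$ or $x_-$ according to the sign of $m(t_e)$. Put $\bar x_j=x_0$ for $j\le t_e$ and $\bar x_j=x_e$ afterwards.

**Lemma 3.** The following hold under $\mathbb Q$, for large $n$ and times up to $n$.

(a) There are $\varepsilon_\delta>0$ and $L_\delta$ such that, on $E(\varepsilon_\delta)$,
$$|x(v)-x_0|\le C\delta\ \ \text{for }v\le t_e,\qquad |x(v)-x_e|\le\delta\ \ \text{for }v\ge t_e+L_\delta.$$
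Here $C$ is independent of $\delta$.

(b) For $0<a<1$ and $n^{-1/2}\le\ell\le\delta$,
$$\mathbb Q\big(t_e>j,\ |m(j)|\le\ell,\ E(\varepsilon_\delta)\big)\le C_a(\ell\sqrt n)^a\,e^{-(a\lambda-C_a\delta)j}.$$

(c) On $E(\varepsilon_n)$, we have $t_e\ge T-C\ln\ln n$ and
$$\sum_{j\le t}\ \sup_{j-1\le v\le j}|x(v)-\bar x_j|\le C(1+t\varepsilon_n).$$
With probability tending to one, also $t_e\le T+C\ln\ln n$. Here $C$ may depend on $\delta$.

(d) For each $\epsilon>0$ there is an integer $L$ such that, for all $l\geq0$,
$$\mathbb Q\big(t_e>lL,\ |x(lL)-x_0|\le n^{-1/2}\big)\ge e^{-(\lambda+\epsilon)lL}.$$

*Proof.* (a) With $z=s-2/3$, Eq. (1) reads
$$\dot m=m[\lambda-(1-p)z],\qquad \dot z=-z-\tfrac32z^2+\tfrac12(1-2p)m^2.$$
On $E(\varepsilon)$, as long as $|m_j|,|z_j|\le\delta$, the values at integer times therefore obey
$$m_{j+1}=m_je^{\lambda+O(|z_j|+m_j^2)}+O(\varepsilon),\qquad |z_{j+1}|\le\tfrac12|z_j|+Cm_j^2+\varepsilon. \tag{14}$$
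If $C\delta^2+\varepsilon\le\delta/2$, induction gives $|z_j|\le\delta$ for $j\le t_e$. This proves the first claim.

For $m\ne0$ consider
$$H=\tfrac12(s-s_*)^2+\frac{1-2p}{4(1-p)}\big(m^2-m_*^2\ln m^2\big).$$
Along the flow,
$$\dot H=(s-s_*)^2\big[1-\tfrac32(s+s_*)\big]\le0,$$
because $s_*>2/3$. By LaSalle's principle, $x_\pm$ attracts the compact set $\{\pm m\ge\delta\}$, and it does so uniformly.

The Jacobian at $x_\pm$ has trace $1-3s_*<0$ and determinant $(1-p)(1-2p)m_*^2>0$. Thus $\Phi_1$ is a contraction near $x_\pm$ in a suitable norm. Choose $L_\delta$ so that the flow carries $\{\pm m\ge\delta\}$ sufficiently close to $x_\pm$ in time $L_\delta$. Gronwall's lemma on this interval, followed by the contraction, gives on $E(\varepsilon)$, for small $\varepsilon$,
$$|x(v)-x_e|\le\tfrac12\delta\,e^{-c(v-t_e-L_\delta)}+C_\delta\,\varepsilon,\qquad v\ge t_e+L_\delta. \tag{15}$$
This proves the second claim.

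(b) Let $\Psi(y)=\mathbb E|y+\mathcal N|^{-a}$, where $\mathcal N$ is a centred Gaussian of variance $2/(9\lambda)$. The function $\Psi$ is smooth and comparable to $(1+|y|)^{-a}$, and $|\Psi^{(i)}(y)|\le C_a(1+|y|)^{-a-i}$ for $i\le3$. Homogeneity and the heat equation give
$$\lambda y\Psi'+\tfrac29\Psi''=-a\lambda\Psi.$$

The variable $y=\sqrt n\,m$ has jumps $\pm n^{-1/2}$ and drift $y[\lambda-(1-p)z]$. Its variance rate is $(1-s)s+f_+d+f_-u$, which equals $4/9$ at $x_0$. Within distance $C\delta$ of $x_0$, Taylor's formula therefore shows that the generator $\mathcal L$ satisfies
$$\mathcal L\Psi\le-(a\lambda-C_a\delta)\Psi.$$
So $e^{(a\lambda-C_a\delta)v}\Psi(y(v))$, stopped on leaving this neighbourhood, is a supermartingale. Its initial value is bounded. By (a), on the event in question it has not been stopped by time $j$, and $\Psi(y(j))\ge c_a(\ell\sqrt n)^{-a}$. Markov's inequality proves (b).

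(c) Take $\delta$ so small that the exponent in Eq. (14) is at least $\lambda/2$. Let $j_0$ be the first integer with $|m_j|\ge C_1\varepsilon_n$, where $C_1$ is a large constant. Up to time $j_0$, Eq. (14) gives $|x(j)-x_0|\le C\varepsilon_n$. For $j_0\le j<t_e$ it gives $|m_{j+1}|\ge e^{\lambda/4}|m_j|$.

Hence $t_e-j_0\le C\ln n$, and the sums of $|m_j|$ and $\varepsilon_n/|m_j|$ over this range are bounded. By Eq. (14), so is the sum of $|z_j|$. Adding the relations
$$\ln|m_{j+1}/m_j|=\lambda+O\big(|z_j|+m_j^2+\varepsilon_n/|m_j|\big)$$
yields
$$t_e=j_0+\lambda^{-1}\ln(1/\varepsilon_n)+O(1)=j_0+T-\lambda^{-1}\ln\ln n+O(1).$$
Together with Eq. (15), these estimates prove both claims on $E(\varepsilon_n)$.

Finally, apply (b) with $a=1/2$ and $\ell=C_1\varepsilon_n$. For small $\delta$ it gives $\mathbb Q(j_0>j,E(\varepsilon_n))\le C(\ln n)^{1/2}e^{-\lambda j/4}$. Thus $j_0\le(4/\lambda)\ln\ln n+1$ with probability tending to one.

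(d) We use the central limit theorem for density dependent chains [17, Ch. 11]. If its initial values converge, $\sqrt n\,(x-x_0)$ converges on bounded time intervals to the Gaussian process of the linearised dynamics. Here that process is
$$dy_1=\lambda y_1\,dv+\tfrac23dB_1,\qquad dy_2=-y_2\,dv+\tfrac23dB_2,$$
with independent noises.

Start it anywhere in the square $|y_1|,|y_2|\le1$. For $L\ge1$, both $e^{-\lambda L}y_1(L)$ and $y_2(L)$ are Gaussian, with bounded means and with variances bounded above and below. So the process is in the open square at time $L$ with probability at least $ce^{-\lambda L}$, where $c$ is independent of $L$.

By compactness, for large $n$ and every starting point in the square, the rescaled bath does the same, while keeping $|m|<\delta$, with probability at least $\tfrac12ce^{-\lambda L}$. Choose $L$ with $c/2\ge e^{-\epsilon L}$ and apply the Markov property $l$ times. ∎

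For $p>p_c$ the point $x_0$ is linearly stable. The contraction argument then gives $|x(v)-x_0|\le C(\varepsilon+n^{-1/2})$ on $E(\varepsilon)$ for all $v\le n$. The proofs below cover this case with $t_e=\infty$.

### E. Proof of Theorem 1

**Part (a).** Work under $\mathbb Q$ and condition on the bath. By Lemma 3(c) and Eq. (12), with probability tending to one Lemma 1(b) applies with $\bar P_j=P(\bar x_j)$. Indeed $\Delta\le C(1+t\varepsilon_n)=o(\sqrt t)$.

On the same event, $\min(t_e,t)=t_0+o(\sqrt t)$. For $t\le T/2$ both times equal $t$, and otherwise they differ by $O(\ln\ln n)$. Hence $\bar X=\pm\alpha t_1+o(\sqrt t)$ and $\bar V=V+o(t)$. The two signs are equally likely, because $\mathbb Q$ is invariant under reversal of all opinions.

The remaining baths contribute $o(t^{-1/2})$, by Lemma 1(a) and Eq. (13). This proves Eq. (2) under $\mathbb Q$.

Now take $q=(\ln n)^2$ in Lemma 2. Then $qt/n\to0$, and $y^{1-1/q}\le(1+o(1))(y+1/t)$ uniformly for $0\le y\le1$. The two laws therefore assign probabilities to $\{X(t)=X\}$ that differ by $o(t^{-1/2})$.

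**Part (b).** It suffices to treat subsequences along which $t_0/t\to\theta$ and $X/t\to y\in(-1,1)$. We show that
$$\frac1t\ln\mathbb Q(X(t)=X)\to-\min_\pm\ \min_{\theta\le w\le1}\big[\lambda(w-\theta)+I^\pm(w,y)\big]. \tag{16}$$

Call an event negligible if its probability is $o(e^{-Mt})$ for every $M$. Since $t=o(n)$, the complement of $E(\varepsilon_\delta)$ is negligible.

On $E(\varepsilon_\delta)$, Lemma 3(a) shows that every entry of $P_j$ equals the corresponding entry of $P(\bar x_j)$ times $e^{O(\delta)}$. The exceptions are at most $L_\delta+1$ steps, where the ratio is bounded above and below. Comparing the two chains path by path,
$$\mathbb Q(X(t)=X\mid\text{bath})=e^{O(\delta t)+o(t)}\;\mathbb P^\pm_{\min(t_e,t)}(X(t)=X), \tag{17}$$
where the sign is that of $x_e$.

*Upper bound.* Suppose first that $\theta>0$ and $p<p_c$. Then $t=O(\ln n)$, so $E(\varepsilon_n)^c$ is also negligible. By Lemma 3(c) we may assume $\min(t_e,t)\ge\theta t-o(t)$. For $\theta=0$ this inequality is trivial.

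If $\theta<1$, then $\sqrt n=e^{\lambda\theta t+o(t)}$. Lemma 3(b) with $\ell=\delta$ gives
$$\mathbb Q\big(\min(t_e,t)=j,\ E(\varepsilon_\delta)\big)\le\exp\big[-a\lambda(j-\theta t)+C_a\delta t+o(t)\big].$$
If $\theta=1$, only $j=t-o(t)$ occurs, and we bound this probability by one. Insert these bounds and Eq. (11) into Eq. (17), and sum over $j\le t$. Letting $\delta\to0$ and then $a\to1$ gives the upper bound in Eq. (16).

*Lower bound.* Fix $w\in[\theta,1]$. Apply Lemma 3(d) with $l=\lfloor(w-\theta)t/L\rfloor$, and then apply Lemma 3(c) to the process restarted at time $lL$. This gives $\min(t_e,t)=wt+o(t)$ with probability at least $\tfrac12e^{-(\lambda+\epsilon)(w-\theta)t}$.

By symmetry, each sign carries half of this probability. Removing the negligible event $E(\varepsilon_\delta)^c$ does not change the exponent. Equations (11) and (17), followed by $\delta,\epsilon\to0$, give the lower bound.

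Lemma 2, with $q$ fixed and then $q\to\infty$, transfers Eq. (16) to $\mathbb P$.

It remains to simplify the rate. The function
$$\lambda(w-\theta)+ky-w\Lambda_0(k)-(1-w)\Lambda_+(k)$$
is concave in $k$, and affine in $w$ on a compact interval. By the minimax theorem we may minimise over $w$ first. The minimum is attained at $w=\theta$ or $w=1$, and equals
$$ky-\theta\Lambda_0(k)-(1-\theta)\max[\Lambda_+(k),\Lambda_0(k)-\lambda].$$
This gives $J(X)$ of Eq. (3). The other sign gives $J(-X)$. ∎

**The two-dimensional walk.** Reference [7] adds to Scheme I a coordinate that counts the steps spent at opinion zero. Equation (10) holds equally with $\omega\xi$ replaced by $\omega o'+\omega'\mathbf 1\{o'=0\}$. For $\ln N\ll t\ll N/(\ln N)^2$, the argument of part (a) then shows that each peak, centred and divided by $\sqrt t$, converges in distribution to a bivariate Gaussian.

Its covariance is given by Eq. (8). Using $\langle\mathbf 1\{o=0\},\phi_\eta\rangle=p^{3/2}(\eta\sqrt D-\sqrt U)/(1-p)$, the off-diagonal entry for the right-hand peak is
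$$-\frac{p\sqrt{1-4p}}{2(1-p)}\sum_\eta\frac{\coth(g_\eta/2)}{1-\eta\sqrt p}.$$
The diagonal entries tend to $\tfrac23\coth\tfrac16$ and $\tfrac29\coth\tfrac12$ at $p_c$. The correlation coefficient therefore vanishes with exponent $1/2$.

### F. Proof of Theorem 3

Work under $\mathbb Q$, and stop the bath when $|m|$ exceeds $Mn^{-1/4}$, with $M$ fixed. The second relation in Eq. (14) holds uniformly for $p$ near $p_c$. On $E(\varepsilon_n)$ it gives $|z|\le C\varepsilon_n$ until the stopping time. We may therefore also stop when $|z|$ exceeds this bound, which changes the process only with probability $o(1)$.

Put $\tilde m=m-(1-p)mz$. The terms $(1-p)mz$ cancel in its drift:
$$\mathcal L\tilde m=\lambda m-\tfrac12(1-p)(1-2p)m^3+O\big(|\lambda mz|+|m|z^2+n^{-1}\big)=\lambda m-\tfrac3{16}m^3+O(n^{-1}).$$
The martingale part of $\tilde m$ has jumps $O(1/n)$ and variance rate $(4/9+o(1))/n$. Also, $\tilde m=m(1+o(1))$ and $\lambda\sqrt n\to4\kappa/3$.

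Thus the stopped process $n^{1/4}\tilde m(v\sqrt n)$ has vanishing jumps, and its drift and quadratic variation converge to those of Eq. (9). That equation has a unique, nonexplosive solution. By the diffusion approximation theorem [17, Theorem 7.4.1], these conditions for every $M$ imply that $n^{1/4}m(v\sqrt n)$ converges to $Y$ on bounded intervals.

Now apply Lemma 1(b) with $\bar P_j=P(x(j-1))$. Before stopping, the drift (1) is $O(\varepsilon_n)$. On $E(\varepsilon_n)$ the bath therefore moves by $O(\varepsilon_n)$ per unit time, and $\Delta=O(t\varepsilon_n)=O(\ln n)=o(\sqrt t)$.

The function $\alpha(P(x))$ is smooth and odd under $u\leftrightarrow d$, and $u-d=(1-2p)m$. Hence $\alpha(P(x))=(\chi+o(1))m$ as $(x,p)\to(x_0,p_c)$. It follows that $n^{-1/4}\bar X$ converges in distribution to $\chi\int_0^vY$, and that $\bar V/t\to\sigma_0^2$ in probability.

We average over the bath, using Lemma 1(a) for the exceptional baths, and let $M\to\infty$. The convergence is uniform in $X$, because the translates of a Gaussian density are uniformly bounded and uniformly Lipschitz. Lemma 2 with $q=(\ln n)^2$ transfers the result to $\mathbb P$. ∎

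## IV. Summary and discussion

We have obtained the displacement distribution of the virtual walks both on the Gaussian scale and on the scale of large deviations. The crossover has a simple origin. The population stays near its unstable disordered state for a time $\ln N/(2\lambda)$, and the peaks then need a further time of order $\sqrt{\ln N}$ to separate. The crossover thus persists for large $N$, but moves to later times.

The decay time $\tau_1$ is determined jointly by the walker and the population. Near $p_c$, in both schemes, the cheapest way to be at the origin combines a delay in ordering with a fluctuation of the walker. This produces the linear branch of Theorem 2(c), which a sum of two Gaussians would miss. On the scale $\sqrt t$ the peaks do become Gaussian, so in the range of Theorem 1(a) the skewness reported in [7] is a transient.

The exponents $\mu=\nu=1$ and $\beta=1/2$ hold for all admissible rules. This answers the universality question of [5] for that class, and explains the agreement between the two schemes. The limit $N\to\infty$ is taken here before $p\to p_c$, and the earlier fitted values should be read as effective exponents at finite size.

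The width has no jump at $p_c$. The finite size anomaly of Theorem 3 may have contributed to the apparent jump, although we have not analysed the original data. Our results do not cover the noiseless case $p=0$ or times of order $N$ and beyond.
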